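\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\cdp}{\mathrm{cdp}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Schft}[1][k]{\mathsf{Sch}^{\mathsf{ft}}_{#1}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{key}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
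\newtheorem{exam}[thm]{Example}

\title[cdh-descent via stratifications]{Differential forms and valuation rings: cdh-descent via stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huber and Kelly that, over a perfect field, the $\rh$-, $\cdh$- and $\eh$-sheafifications of K\"ahler differentials all consist of the compatible families of forms on valuation rings. Such a family is an ordinary form on each piece of a finite stratification, and the pieces this cuts out of a valuation ring are again valuation rings. Together, these two observations reduce the theorem to spreading out finitely many equations. Coherence and the formulas in degree zero and in top degree follow quickly.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the main results of Huber and Kelly \cite{HK}, which build on \cite{HJ} in characteristic $0$ and on \cite{HKK} in positive characteristic.

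\subsection*{Programme}

K\"ahler differentials behave badly on singular varieties. One remedy is to sheafify them for a topology in which abstract blow-ups are covers, such as the $\rh$-, $\cdh$- or $\eh$-topology. With resolution of singularities, the resulting sheaves are determined by their values on smooth varieties. Huber and Kelly showed that valuation rings do the same job unconditionally. Our aim is a simpler proof of this fact.

\subsection*{Results}

Let $k$ be a perfect field and $X$ a separated $k$-scheme of finite type. Let $\val(X)$ be the category of morphisms $\Spec R\to X$ with $R$ a valuation ring of finite transcendence degree over $k$, and put
\[ \Omega^n_\val(X)=\varprojlim_{R\in\val(X)}\Omega^n_{R/k}. \]
The following two theorems are due to Huber and Kelly, except that B(1) goes back to \cite{HKK}.

\begin{thmA}[Theorem~\ref{thm:compare}]
For all $n\geq0$,
\[ \Omega^n_\rh=\Omega^n_\cdh=\Omega^n_\eh=\Omega^n_\val. \]
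\end{thmA}

\begin{thmB}
Let $X$ be as above and $n\geq 0$.
\begin{enumerate}
\item \textup{(Proposition~\ref{prop:smooth})} If $X$ is smooth, then $\Omega^n_\cdh(X)=\Gamma(X,\Omega^n_{X/k})$.
\item \textup{(Theorem~\ref{thm:coherent})} The sheaf $\Omega^n_\cdh$ is coherent on the small Zariski site and on the small \'etale site of $X$.
\item \textup{(Proposition~\ref{prop:sn})} $\Oh_\cdh(X)$ is the ring of functions on the seminormalisation $X^\sn$.
\item \textup{(Proposition~\ref{prop:top})} If $\dim X=d$, then $\Omega^d_\cdh(X)=\varinjlim\Gamma(X',\Omega^d_{X'/k})$, where $X'\to X$ runs through the proper birational morphisms.
\end{enumerate}
\end{thmB}

As in \cite{HKK} and \cite{HK}, we take as given the theorem of Gabber and Ramero that $\Omega^1_{R/k}$ is torsion-free for a valuation ring $R$. Beyond this, the proofs use only standard commutative algebra and sheaf theory. No result of \cite{HKK} or \cite{HK} is assumed.

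\subsection*{Main tool}

The hard part of Theorem~A is to show that a family $\omega=(\omega_R)\in\Omega^n_\val(X)$ is locally an ordinary form. Each $\omega_R$ spreads out to a form $s$ on a finitely generated subalgebra $B\subseteq R$. However, to say that $s$ equals $\omega$ on $\Spec B$ is to impose one condition for every point, and the set of points changes when $B$ is enlarged. In characteristic $p$ it is not enough to look at the generic point.

We make the number of conditions finite by stratifying $X$ once and for all. On a regular scheme $\omega$ \emph{is} determined by its generic value, so $X$ has finitely many strata $X_i$ on which $\omega$ is an ordinary form $\sigma_i$. The conditions now read: $s=\sigma_i$ on the reduced preimage of $X_i$. They hold over $R$, because the reduced preimage of $X_i$ in $\Spec R$ is empty or the spectrum of a valuation ring. Hence they hold over some $B$. This is Key Lemma~\ref{key}.

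\subsection*{Earlier work}

The only earlier proof of Theorem~A that we know is that of \cite[\S4]{HK}. There, \'etale descent comes from a reduction to strictly henselian valuation rings, and injectivity from \cite[Theorem~A.3]{HKK}. For surjectivity, the loci where two families differ are followed through the tower of all modifications of $X$ and shown to become empty \cite[Lemmas~4.8--4.10]{HK}. Local forms are then assembled using quasi-compactness of the Riemann--Zariski space, Nagata compactification and an induction on the dimension \cite[Proposition~4.11]{HK}. Quasi-coherence takes a second construction of proper covers \cite[Proposition~5.3]{HK}.

Here the Key Lemma replaces the study of the tower. Injectivity and surjectivity are two applications of a single elementary covering lemma, and neither Riemann--Zariski spaces, Nagata compactification nor strict henselisations occur. Quasi-coherence, on both sites at once, is the comparison theorem applied to a second presheaf.

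The covering lemma is not new. It is a form of Zariski's compactness theorem, whose classical proof by Tychonoff's theorem \cite[Ch.~VI, \S17]{ZS} we adapt, and it expresses the known fact that valuation rings give enough points for the $\rh$-topology \cite{GL,GK}. The modifications used in it appear for example in \cite[\S2.2]{EHIK}. Other borrowed arguments are marked where they occur.

\subsection*{Other presheaves}

We prove Theorem~A for every torsion-free \'etale sheaf commuting with filtered colimits, over any base for which integral schemes of finite type are generically regular. For sheaves represented by separated schemes of finite type, any noetherian base will do. The generalisation in \cite[Remark~4.1, Theorem~4.12]{HK} is worded without torsion-freeness, although its proof uses it, and the remark puts no such condition on the base. We show by examples that neither condition can simply be omitted. References to \cite{HK} are to the arXiv version.

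\subsection*{Outline of the paper}

Section~\ref{sec:basics} fixes notation and lists the facts we use about valuation rings. Section~\ref{sec:presheaves} shows how compatible families are detected at points. The comparison theorem is proved in Section~\ref{sec:descent}, and coherence in Section~\ref{sec:coherence}. Section~\ref{sec:special} treats functions and forms of top degree. The two examples are in Section~\ref{sec:examples}.

\section{Definitions and background}\label{sec:basics}

\subsection{Notation}

All schemes are quasi-compact and separated. We fix a perfect field $k$ and a noetherian base scheme $S$; for differential forms, $S=\Spec k$. The category of $S$-schemes of finite type is $\Schft[S]$. We put $\Omega^n(X)=\Gamma(X,\Omega^n_{X/k})$, and we do not distinguish between a ring and its spectrum as arguments of a presheaf. As in \cite{HK}, a morphism is \emph{birational} if it identifies the generic points of source and target together with their residue fields.

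\subsection{Topologies}

A \emph{$\cdp$-morphism} is a proper morphism $Y\to X$ such that every point $\Spec\kappa(x)\to X$ lifts to $Y$. The $\rh$-, $\cdh$- and $\eh$-topologies on $\Schft[S]$ are generated by these morphisms together with the Zariski, Nisnevich and \'etale covers, respectively. The generating covers are stable under base change, so the sheaf condition may be tested on them.

\subsection{Valuation rings}

Fields count as valuation rings. Let $\val$ be the category of $S$-schemes $\Spec R$, where $R$ is a valuation ring and $\Frac R$ has finite transcendence degree $t$ over the residue field of its image in $S$. For an $S$-scheme $X$, let $\val(X)$ be the category of objects of $\val$ with an $S$-morphism to $X$. Morphisms need not be local. We use four standard facts.

\begin{enumerate}
\item[(V1)] Non-zero localisations of a valuation ring, and its quotients by prime ideals, are valuation rings. Since its ideals are totally ordered, every proper radical ideal is prime \cite[Ch.~VI, \S1]{Bou}.
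\item[(V2)] Every local domain is dominated by a valuation ring of its fraction field \cite[Tag 00IA]{Stacks}.
\item[(V3)] The local rings of a scheme \'etale over a valuation ring are valuation rings \cite[Tag 0ASJ]{Stacks}.
\item[(V4)] If the closed point of $R\in\val$ lies over $s\in S$, then Abhyankar's inequality $\dim R+\trdeg_{\kappa(s)}R/\m\leq\dim\Oh_{S,s}+t$ holds; see \cite[Appendix~2]{ZS} and \cite[Ch.~VI, \S10.3]{Bou}. So $\Spec R$ is a finite set, and the operations in (V1) preserve $\val$.
\end{enumerate}

\begin{thm}[{Gabber--Ramero, \cite[Corollary~6.5.21]{GR}}]\label{thm:GR}
If $R$ is a valuation ring containing the perfect field $k$, then the $R$-module $\Omega^1_{R/k}$ is torsion-free.
\end{thm}

A torsion-free module over a valuation ring is a filtered union of free modules. Hence all exterior powers $\Omega^n_{R/k}$ are torsion-free too, as noted in \cite[Lemma~A.4]{HKK}.

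\section{Presheaves on valuation rings}\label{sec:presheaves}

\subsection{Generalities}

Until the end of Section~\ref{sec:descent}, $\Fh$ is a presheaf of sets on $S$-schemes with the following properties.
\begin{enumerate}
\item[(Co)] $\Fh$ commutes with filtered colimits of rings.
\item[(Et)] $\Fh$ is an \'etale sheaf.
\item[(Tf)] $\Fh(R)\to\Fh(\Frac R)$ is injective for all $R\in\val$.
\end{enumerate}
We also assume that at least one of the following holds.
\begin{enumerate}
\item[(Reg)] Every integral scheme in $\Schft[S]$ has a non-empty regular open subscheme.
\item[(Inj)] $\Fh(K)\to\Fh(L)$ is injective for all extensions $L/K$ of fields in $\val$.
\end{enumerate}

\begin{rem}
Condition (Reg) holds if $S$ is of finite type over a field or, more generally, quasi-excellent. The presheaf $\Omega^n$ satisfies (Co) and (Et), and (Tf) by Theorem~\ref{thm:GR}. The presheaf represented by an object of $\Schft[S]$, for instance $\Oh$, satisfies (Co), (Et), (Tf) and (Inj).

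Nothing is lost by defining $\Fh$ on all $S$-schemes. By \cite[\S8 and 17.7.8]{EGA}, an \'etale sheaf on $\Schft[S]$ extends, via $\Fh(T)=\varinjlim_{T\to Y}\Fh(Y)$, to a presheaf satisfying (Co) and (Et).
\end{rem}

\begin{defn}[{\cite[Definition~3.1]{HK}}]
For an $S$-scheme $X$, let $h_X$ be the presheaf $\hom_S(-,X)$ on $\val$, and set
\[ \Fh_\val(X)=\varprojlim_{R\in\val(X)}\Fh(R)=\hom(h_X,\Fh|_\val). \]
\end{defn}

We write $\omega_R$ for the components of $\omega\in\Fh_\val(X)$, and $\omega_x$ for $\omega_{\kappa(x)}$. There is a canonical map $\Fh\to\Fh_\val$, which is bijective on objects of $\val$. Given $Y\to X$, we say that $s\in\Fh(Y)$ \emph{represents $\omega$ on $Y$} if its image in $\Fh_\val(Y)$ is $\omega|_Y$.

\subsection{Reduction to points}

\begin{lemma}\label{lem:points}
Let $X\in\Schft[S]$ and $\omega,\omega'\in\Fh_\val(X)$.
\begin{enumerate}
\item If $\omega_x=\omega'_x$ for all $x\in X$, then $\omega=\omega'$.
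\item Let $X$ be integral with function field $K$, and suppose that $X$ is regular or that \textup{(Inj)} holds. If $\omega_K=\omega'_K$, then $\omega=\omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $R\in\val(X)$, the morphism $\Spec(\Frac R)\to X$ factors through a point. So $\omega$ and $\omega'$ agree on $\Frac R$, and by (Tf) on $R$.

(2) We show that $\omega_x=\omega'_x$ for all $x$. If $X$ is regular, we use induction on $r=\dim\Oh_{X,x}$, as in the proof of \cite[Proposition~2.12]{HKK}. The case $r=0$ is the hypothesis. Otherwise let $t_1,\dots,t_r$ be a regular system of parameters. Then $R=\Oh_{X,x}/(t_1,\dots,t_{r-1})$ is a discrete valuation ring whose fraction field is the residue field of a point of codimension $r-1$. By induction and (Tf), the two sections agree on $R$, hence on $R/\m=\kappa(x)$.

If (Inj) holds, choose a valuation ring $R$ of $K$ dominating $\Oh_{X,x}$. The sections agree on $R$ by (Tf), hence on $R/\m$, hence on $\kappa(x)$ by (Inj).
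\end{proof}

\subsection{Differential forms on smooth schemes}

\begin{prop}\label{prop:smooth}
Let $X\in\Schft$. If $X$ is smooth, or if $X$ is normal and $n=0$, then $\Omega^n(X)\to\Omega^n_\val(X)$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $X$ is integral, with function field $K$. In both cases $\Omega^n_{X/k}$ is locally free on a normal scheme. So $\Omega^n(X)$ is the intersection, inside $\Omega^n(K)$, of the $\Omega^n(\Oh_{X,x})$ for $x$ of codimension one. These local rings lie in $\val(X)$. Thus $\omega\mapsto\omega_K$ is a left inverse $\Omega^n_\val(X)\to\Omega^n(X)$, and it is injective by Lemma~\ref{lem:points}(2).
\end{proof}

\section{Descent and the comparison theorem}\label{sec:descent}

We show that $\Fh_\val$ is a sheaf, and then that $\Fh\to\Fh_\val$ is locally bijective.

\subsection{Descent}

\begin{prop}\label{prop:descent}
The presheaf $\Fh_\val$ is an $\eh$-sheaf on $\Schft[S]$. For $U\to X$ \'etale, and with $U_R=U\times_X\Spec R$, we have
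\begin{equation}\label{eq:etale}
\Fh_\val(U)=\varprojlim_{R\in\val(X)}\Fh(U_R).
\end{equation}
\end{prop}

\begin{proof}
Let $\{U_i\to X\}$ be a Zariski cover or a $\cdp$-morphism, with $X$ any $S$-scheme. We argue as in \cite[Proposition~4.2]{HK}. Every $R\in\val(X)$ lifts to some $U_i$: in the first case because $R$ is local, in the second by lifting the generic point and applying the valuative criterion. So $h_X$ is the coequaliser of $\coprod h_{U_i\times_XU_j}\rightrightarrows\coprod h_{U_i}$. Applying $\hom(-,\Fh|_\val)$ gives the sheaf condition.

Next let $T$ be \'etale over some $R\in\val$. By (V4) it has finitely many points, so the schemes $\Spec\Oh_{T,t}$ are open in $T$ and form a basis. They lie in $\val$ by (V3). The Zariski sheaves $\Fh$ and $\Fh_\val$ agree on this basis, so $\Fh(T)=\Fh_\val(T)$.

Finally, $h_X=\varinjlim_{R\in\val(X)}h_R$, and colimits of presheaves commute with base change. Hence $h_U=\varinjlim h_{U_R}$, and $\Fh_\val(U)=\varprojlim\Fh_\val(U_R)=\varprojlim\Fh(U_R)$. As a functor of $U$, this is a limit of \'etale sheaves, so it is an \'etale sheaf.
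\end{proof}

\subsection{Valuative sieves}

Call a sieve $\Sigma$ on an object $X$ of $\Schft[S]$ \emph{valuative} if every object of $\val(X)$ factors through a member of $\Sigma$. This property is stable under pullback.

Let $X$ be integral with function field $K$. For a finite set $E\subseteq K^\times$, let $X_E$ be the reduced closure of the $K$-point $(e)_{e\in E}$ in $X\times(\mathbb{P}^1)^E$. It is proper and birational over $X$. Its formation commutes with restriction to open subsets, and $X_{E'}$ maps to $X_E$ for $E\subseteq E'$. If $X=\Spec A$, the standard charts of $(\mathbb{P}^1)^E$ cover $X_E$ by the spectra of the rings
\[ A_{E,\epsilon}=A[e^{\epsilon(e)}:e\in E]\subseteq K,\qquad \epsilon\in\{\pm1\}^{K^\times}. \]

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be a valuative sieve on $X\in\Schft[S]$.
\begin{enumerate}
\item If $X$ is integral, then for all sufficiently large $E$ the scheme $X_E$ has an open cover by members of $\Sigma$.
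\item $\Sigma$ is an $\rh$-covering sieve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conclusion persists when $E$ is enlarged, so we may assume that $X=\Spec A$. Fix $\epsilon$. The ring $\bigcup_EA_{E,\epsilon}$ contains $e$ or $e^{-1}$ for every $e\in K^\times$, so it is a valuation ring and factors through a member of $\Sigma$. That member is finitely presented over $X$, so $\Spec A_{E,\epsilon}\in\Sigma$ for some $E$. Thus the open sets $\{\epsilon:\Spec A_{E,\epsilon}\in\Sigma\}$, which grow with $E$, cover the compact space $\{\pm1\}^{K^\times}$. One of them is the whole space.

(2) By noetherian induction, we may assume that $\Sigma$ pulls back to a covering sieve on every proper closed subscheme. If $X$ is not integral, it is $\rh$-covered by such subschemes, namely its reduced irreducible components. If $X$ is integral, take $E$ as in (1), and a proper closed subscheme $Z$ outside which $X_E\to X$ is an isomorphism. Then $X_E\amalg Z\to X$ is a $\cdp$-morphism, and $\Sigma$ pulls back to a covering sieve on both $X_E$ and $Z$.
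\end{proof}

\subsection{Spreading out}

\begin{key}\label{key}
Let $X\in\Schft[S]$.
\begin{enumerate}
\item If $s,s'\in\Fh(X)$ have the same image in $\Fh_\val(X)$, then the sieve of those $Y\to X$ with $s|_Y=s'|_Y$ is valuative.
\item If $\omega\in\Fh_\val(X)$, then the sieve of those $Y\to X$ on which $\omega$ is represented by an element of $\Fh(Y)$ is valuative.
\end{enumerate}
\end{key}

\begin{proof}
Let $R\in\val(X)$. As $R$ is local, we may assume that $X=\Spec A$. The ring $R$ is the filtered union of its finitely generated $A$-subalgebras, so (1) follows from (Co). We prove (2).

\emph{Step 1: $X$ is a finite union of subschemes $X_i=\Spec\,(A/\p_i)[1/f_i]$, with $\p_i$ prime, on each of which $\omega$ is represented by some $\sigma_i\in\Fh(X_i)$.}
Let $\p$ be any prime of $A$. By (Co), $\omega_\p$ extends to some $\sigma\in\Fh((A/\p)[1/f])$ with $f\notin\p$. If (Reg) holds, we choose $f$ so that this ring is regular. By Lemma~\ref{lem:points}(2), $\sigma$ represents $\omega$. So every irreducible closed subset of $X$ has a dense open part of the required kind, and the claim follows by noetherian induction.

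\emph{Step 2.} For an $A$-algebra $B$, put
\[ B_i=\bigl(B/\sqrt{\p_iB}\bigr)[1/f_i], \]
so that $\Spec B_i$ is the reduced preimage of $X_i$. The functor $B\mapsto B_i$ commutes with filtered colimits. By (V1) and (V4), $R_i$ is either zero or an object of $\val(X_i)$. Therefore
\[ \omega_R|_{R_i}=\sigma_i|_{R_i}\quad\text{in }\Fh(R_i): \]
in the first case $\Fh(R_i)$ is a point, and in the second both sides equal $\omega_{R_i}$. There are finitely many $i$. So by (Co) there are a finitely generated $A$-subalgebra $B\subseteq R$ and a lift $s\in\Fh(B)$ of $\omega_R$ with
\[ s|_{B_i}=\sigma_i|_{B_i}\quad\text{for all }i. \]
Every point $y$ of $\Spec B$ lies in some $\Spec B_i$, and then $s|_y=\sigma_i|_y=\omega_y$. By Lemma~\ref{lem:points}(1), $s$ represents $\omega$ on $\Spec B$.
\end{proof}

\begin{thm}\label{thm:compare}
Assume \textup{(Co)}, \textup{(Et)}, \textup{(Tf)}, and one of \textup{(Reg)} and \textup{(Inj)}. Then $\Fh\to\Fh_\val$ induces isomorphisms
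\[ \Fh_\rh\cong\Fh_\cdh\cong\Fh_\eh\cong\Fh_\val \]
on $\Schft[S]$. In particular, this holds for $S=\Spec k$ and $\Fh=\Omega^n$.
\end{thm}

\begin{proof}
By Key Lemma~\ref{key} and Lemma~\ref{lem:cover}(2), the map $\Fh\to\Fh_\val$ is locally injective and locally surjective for the $\rh$-topology, hence also for the two finer topologies. By Proposition~\ref{prop:descent} its target is a sheaf for all three. So it is the sheafification for each of them.
\end{proof}

\section{Coherence}\label{sec:coherence}

\subsection{Quasi-coherence}

\begin{prop}\label{prop:qc}
Let $A$ be a $k$-algebra of finite type and $A'$ an \'etale $A$-algebra. Then $\Omega^n_\val(A)\otimes_AA'\to\Omega^n_\val(A')$ is an isomorphism.
\end{prop}

\begin{proof}
We work over the base $S=\Spec A$ and put $\Gh(T)=\Omega^n(T)\otimes_AA'$. All covers have finite refinements and $A'$ is flat, so $-\otimes_AA'$ preserves sheaves and commutes with sheafification (cf.\ the proof of \cite[Proposition~5.9]{HK}). It also preserves colimits and injections. Hence $\Gh$ satisfies (Co), (Et) and (Tf). Since $A'$ is \'etale, $\Gh(R)=\Omega^n(R\otimes_AA')$. Theorem~\ref{thm:compare} for $\Omega^n$ and for $\Gh$, followed by \eqref{eq:etale}, gives
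\[ \Omega^n_\val(A)\otimes_AA'=\Gh_\rh(A)=\varprojlim_{R\in\val(A)}\Omega^n(R\otimes_AA')=\Omega^n_\val(A'). \]
The composite is $A'$-linear and sends $\omega\otimes1$ to $\omega|_{A'}$, so it is the canonical map.
\end{proof}

\subsection{Finite generation}

\begin{thm}\label{thm:coherent}
For $X\in\Schft$, the sheaf $\Omega^n_\cdh$ is a coherent $\Oh_X$-module on the small Zariski site and on the small \'etale site of $X$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:compare} and Proposition~\ref{prop:qc}, it is quasi-coherent on both sites. It remains to see that $\Omega^n_\val(A)$ is a finite $A$-module for every $k$-algebra $A$ of finite type. We use a version of the d\'evissage in \cite[Theorem~5.4]{HK}. By noetherian induction, assume the claim for all proper quotients of $A$. If $A$ is not a domain, then $\Omega^n_\val(A)$ embeds into $\bigoplus_{\p\text{ minimal}}\Omega^n_\val(A/\p)$ by Lemma~\ref{lem:points}(1), and we are done.

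If $A$ is a domain with fraction field $K$, choose $f\neq0$ with $A[1/f]$ regular. By the two parts of Lemma~\ref{lem:points}, the map
\[ \Omega^n_\val(A)\to\Omega^n_\val(A/f)\oplus\Omega^n(K) \]
is injective. So it suffices to show that the image $M$ of $\Omega^n_\val(A)$ in $\Omega^n(K)$ is finite. The normalisation $\widetilde A$ is finite over $A$. Clearing denominators, choose an $\widetilde A$-linear map $\varphi:\Omega^n(\widetilde A)\to\widetilde A^{\,r}$ which becomes bijective over $K$. For a prime $\p\subset\widetilde A$ of height one, $\widetilde A_\p$ lies in $\val(A)$, so $M\subseteq\Omega^n(\widetilde A)_\p$. Hence $\varphi\otimes K$ embeds $M$ into $\bigcap_\p(\widetilde A_\p)^r=\widetilde A^{\,r}$.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Functions}

We recall Traverso's description of the seminormalisation \cite[\S1]{Tra}. Let $A$ be a reduced $k$-algebra of finite type with normalisation $\widetilde A$. Then $A^\sn$ consists of those $b\in\widetilde A$ such that, for each $x\in\Spec A$, the values of $b$ at the points above $x$ all come from one element of $\kappa(x)$. This construction commutes with localisation. Applied to $X_\red$, it gives a finite bijective morphism $X^\sn\to X$ with trivial residue field extensions.

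\begin{prop}\label{prop:sn}
For $X\in\Schft$ we have $\Oh_\cdh(X)=\Oh(X^\sn)$.
\end{prop}

\begin{proof}
By the valuative criterion, $\val(X^\sn)=\val(X)$. This gives a natural map $\Oh(X^\sn)\to\Oh_\val(X)$. To see that it is bijective, we may assume that $X=\Spec A$ is affine and reduced. By Proposition~\ref{prop:smooth}, a section $\omega\in\Oh_\val(A)$ restricts to an element $b\in\Oh_\val(\widetilde A)=\widetilde A$. The value of $b$ at any point above $x$ is the image of $\omega_x\in\kappa(x)$. Hence $b\in A^\sn$, and $b$ determines $\omega$ by Lemma~\ref{lem:points}(1). So $\omega\mapsto b$ is an injective left inverse of our map.
\end{proof}

\subsection{Forms of top degree}

\begin{prop}\label{prop:top}
Let $X\in\Schft$ have dimension at most $d$. Then
\[ \Omega^d_\cdh(X)=\varinjlim_{X'\to X}\Omega^d(X'), \]
where $X'\to X$ runs through the proper birational morphisms.
\end{prop}

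\begin{proof}
As in \cite[Proposition~6.9]{HK}, we begin with birational invariance. Given $X'$, choose a nowhere dense closed $Z\subset X$ outside which $X'_\red\to X_\red$ is an isomorphism, and let $Z'$ be its preimage. An object of $\val(X)$ which does not factor through $Z$ lifts uniquely to $X'$. Thus $h_X=h_{X'}\amalg_{h_{Z'}}h_Z$. The residue fields of $Z$ and $Z'$ have transcendence degree less than $d$ over the perfect field $k$, so $\Omega^d_\val(Z)=\Omega^d_\val(Z')=0$ by Lemma~\ref{lem:points}(1). Hence $\Omega^d_\val(X)=\Omega^d_\val(X')$.

It remains to show that
\[ \varinjlim\Omega^d(X')\to\varinjlim\Omega^d_\val(X')=\Omega^d_\val(X) \]
is bijective. Disjoint unions of integral schemes are cofinal among the $X'$. So we may assume that $X$ and all $X'$ are integral, and then the colimit is directed. Key Lemma~\ref{key}(1) and Lemma~\ref{lem:cover}(1) show:
\begin{itemize}
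\item[$(*)$] a form on an integral scheme $U\in\Schft$ which vanishes in $\Omega^d_\val(U)$ vanishes on $U_E$ for all sufficiently large $E$.
\end{itemize}
This gives injectivity. Now let $\omega\in\Omega^d_\val(X)$. By Key Lemma~\ref{key}(2) and Lemma~\ref{lem:cover}(1), some $X'$ has a finite cover by non-empty open sets $U_a$ on which $\omega$ is represented by forms $s_a$. Apply $(*)$ to the forms $s_a-s_b$ on $U_a\cap U_b$. For large $E$, the pullbacks of the $s_a$ then glue to a form on $X'_E$ representing $\omega$.
\end{proof}

\section{The hypotheses of the comparison theorem}\label{sec:examples}

This section is not needed for Theorems~A and~B. If $X$ is integral, its generic point lifts to every $\rh$-cover, and the lift extends to an open subset. So a section in the image of $\Fh_\rh(X)\to\Fh_\val(X)$ is represented on some dense open subset of $X$. We give two sections for which this fails.

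\begin{exam}[Omitting (Tf)]
Let $S=\Spec k$. Let $\Fh(T)$ be the set of pairs $(g,c)$ with $g:T\to\mathbb{A}^1$ and $c\in\bigoplus_xH^0(g^{-1}(x),\mathbb{Z})$, where $x$ runs through the closed points of $\mathbb{A}^1$. Conditions (Co), (Et) and (Reg) hold. For $g:\Spec R\to\mathbb{A}^1$ with $R$ local, at most one $g^{-1}(x)$ is non-empty. So taking $c=1$ on every fibre defines a section of $\Fh_\val(\mathbb{A}^1)$. It is not represented on any dense open subset, as $c$ would need infinitely many non-zero components.
\end{exam}

\begin{exam}[Omitting both (Reg) and (Inj)]
We combine infinitely many copies of the Whitney umbrella of \cite[Example~3.6]{HKK}. Let $\Lambda$ be the localisation of
\[ \mathbb{F}_p[t_i,x_i,y_i:i\in\mathbb{N}]/(y_i^p-t_ix_i^p:i\in\mathbb{N}) \]
at the complement of the union of the height one primes $\p_i=(x_i,y_i)$. By \cite[Proposition~1]{Hoc}, $\Lambda$ is a noetherian domain whose maximal ideals are the $\p_i\Lambda$. Let $S=\Spec\Lambda$ and $\Fh(T)=\Gamma(T,\Omega^1_{T/\mathbb{F}_p})$. Conditions (Co), (Et) and (Tf) hold.

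For $R\in\val$, put $\omega_R=dt_i$ if $\Lambda\to R$ has kernel $\p_i\Lambda$, and $\omega_R=0$ if it is injective. In the latter case $(y_i/x_i)^p=t_i$ forces $y_i/x_i\in R$, so $dt_i=0$ in $\Fh(R)$ for all $i$. The family $\omega$ is therefore compatible. It vanishes at the generic point of $S$, but at none of the infinitely many closed points, because $\kappa(\p_i)$ is a rational function field in $t_i$. A form that vanishes at the generic point vanishes on a dense open subset, and such a subset omits only finitely many points. So $\omega$ is not represented on any dense open subset.
\end{exam}

\begin{thebibliography}{EHIK21}

\bibitem[Bou64]{Bou}
N.~Bourbaki, \emph{Alg\`ebre commutative}, Chapitres 5--6, Hermann, Paris, 1964.

\bibitem[EGAIV]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES \textbf{28} (1966) and \textbf{32} (1967).

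\bibitem[EHIK21]{EHIK}
E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. \textbf{379} (2021), 1011--1045; arXiv:2002.11647.

\bibitem[GK15]{GK}
O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra \textbf{219} (2015), 4667--4680.

\bibitem[GL01]{GL}
T.~Goodwillie and S.~Lichtenbaum, \emph{A cohomological bound for the $h$-topology}, Amer. J. Math. \textbf{123} (2001), 425--443.

\bibitem[GR03]{GR}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[HJ14]{HJ}
A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[HK18]{HK}
A.~Huber and S.~Kelly, \emph{Differential forms in positive characteristic, II: cdh-descent via functorial Riemann--Zariski spaces}, Algebra Number Theory \textbf{12} (2018), 649--692; arXiv:1706.05244.

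\bibitem[HKK17]{HKK}
A.~Huber, S.~Kebekus and S.~Kelly, \emph{Differential forms in positive characteristic avoiding resolution of singularities}, Bull. Soc. Math. France \textbf{145} (2017), 305--343; arXiv:1407.5786.

\bibitem[Hoc73]{Hoc}
M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tra70]{Tra}
C.~Traverso, \emph{Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{24} (1970), 585--595.

\bibitem[ZS60]{ZS}
O.~Zariski and P.~Samuel, \emph{Commutative algebra}, Vol.~II, Van Nostrand, Princeton, 1960.

\end{thebibliography}

\end{document}
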